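\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Imitation Equilibria by Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of \citet{Gao} for a sender who drops observations from a large dataset in order to imitate a better state. The equilibrium outcome is the least-squares approximation to the state among payoff functions that increase with the sender's data. The first-order conditions of this problem yield the sender's strategy through a single coupling, and they also yield uniqueness. Continuity of payoffs follows from rescaling one level set. The argument needs no iterative construction and no differentiability of the prior. Examples show that three points in the original statement must be qualified.
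\end{abstract}

\section{Introduction}

A firm that submits trial results to a regulator can usually be stopped from inventing observations, but not from leaving some out. \citet{Gao} studies this problem for datasets large enough to be treated as a continuum. The sender holds an uncertain amount of data, and may discard part of it so that the remainder looks like a complete dataset from a better state. The central theorem of that paper says that there is an essentially unique equilibrium of this kind, and that its payoffs rise continuously with the amount of data.\footnote{This is Theorem 3 of the arXiv version. Its Appendix A lets the distribution of the amount of data depend on the state, and so do we.}

The original proof builds payoff frontiers from the top down. At each frontier it partitions the target states using a graph of indifferences, breaks ties with derivatives of all orders, and inserts pools where needed. It then continues until the partition must be recomputed, possibly countably many times. Uniqueness is deduced from a separation theorem that rests on this construction.

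Our proof finds all payoffs at once, by fitting an increasing function to the state by least squares. Some types are then paid more than their state and others less. The first-order conditions say that the overpayments can be matched with underpayments to types that hold less data and receive the same payoff. This matching is the sender's strategy, and the fact that it balances is Bayes' rule. Conversely, every imitation equilibrium satisfies the first-order conditions, which gives uniqueness. Finally, a jump in payoffs would put a concave kink in a function of one variable at its minimum, which is impossible.

The printed statement needs three qualifications, and Section \ref{sec:examples} shows that each is unavoidable. First, continuity can fail where the density of the amount of data vanishes, and at the empty dataset if the data distributions have different supports. Second, where payoffs are flat, the requirement that imitators send exactly the burden of proof conflicts with the definition of an imitation equilibrium. We obtain the exact support in an equilibrium with the same outcome, and describe the support in the imitation equilibrium itself. Third, the receiver's posterior is unique only in its mean, which is all that affects the action. With these qualifications we prove the whole theorem.

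\subsection{Related literature}

The model descends from \citet{Grossman}, \citet{Milgrom} and \citet{Dye}. For finitely many types, \citet{HKP} show that truth-leaning equilibria give the receiver the commitment outcome. Under quadratic loss their commitment problem is our least-squares problem. The idea of starting from it is theirs, as is the observation that a message earns the smaller of its face value and its holder's payoff. \citet{Rappoport} characterizes the receiver-optimal outcome, and \citet{GT} relate it to greedy partitions of a finite type space. \citet{Jiang} characterizes the outcome by inequalities on level sets, close to our first-order conditions, and builds strategies by induction. That argument assumes countably many types and no infinite descending chain of evidence, and both assumptions fail here. The only proof we know for the continuum is Gao's.\footnote{That paper has since been revised. Our comparisons are with the arXiv text, the only version whose proof we have examined.}

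Our tools are classical. Lemma \ref{lem:fit} is the basic fact about isotonic regression \citep{BBBB}. Lemma \ref{lem:match} is a case of the coupling theorem of \citet{Strassen} and \citet{KKO}, and we include its proof. Pairing a projection with a transfer of mass is familiar from multidimensional ironing \citep{RC,BGS}, and \citet{Sher} uses network flows in finite persuasion problems. Gao's construction also rescales frontiers by a common factor. Our contribution is to obtain the continuum equilibrium directly from these tools, and to prove continuity by one variation.

\section{Model}

\textbf{States and payoffs.} State $j\in\{1,\dots,J\}$ has prior probability $\beta_0(j)>0$ and value $\theta_j$, where $\theta_1\le\dots\le\theta_J$. The receiver's action is the posterior mean of the value, and the sender's payoff is that action.

\textbf{Evidence.} State $j$ generates observations from a distribution $f_j$ on a finite set $\mathcal D$. The $f_j$ are distinct, so any nonempty dataset identifies the state. The sender's type is a dataset $t=\mu f_j$. In state $j$ its mass $\mu$ has a density $g^j$ that is continuous on $(0,\infty)$ and zero on $[1,\infty)$. The type space
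\[
\T=\{\mu f_j:0\le\mu\le1,\ 1\le j\le J\}\subset\mathbb R^{\mathcal D}
\]
is compact, and we call the prior on it $q$. Write $\theta(\mu f_j)=\theta_j$ for $\mu>0$. The empty dataset has probability zero, and we assign it to state $J$, so $\theta(0)=\theta_J$.\footnote{The empty type has only one message. This convention exempts it from having to imitate in Definition \ref{def:im}.}

\textbf{Messaging and inference.} Type $t$ can send any vector $m$ with $0\le m\le t$ coordinatewise. Let $\M$ be the set of messages that some type can send. Gao's \emph{distinguishability factors} are
\[
r_j(k)=\max_{d:\,f_k(d)>0}\frac{f_k(d)}{f_j(d)}\in[1,\infty].
\]
Thus $\nu f_k\le\mu f_j$ if and only if $\nu\le\mu/r_j(k)$, where $\mu/\infty=0$. We have $r_j(j)=1$ and $r_j(k)>1$ for $k\ne j$. The lowest value compatible with a message is
\[
\ell(m)=\min\{\theta_j:m\le f_j\}.
\]
Call a function $\varphi$ \emph{increasing} if $m\le t$ implies $\varphi(m)\le\varphi(t)$, and call a set of types an \emph{upper set} if its indicator is increasing. The function $\ell$ is increasing, and $\ell\le\theta$ on $\T$. An increasing function $\varphi:\T\to\mathbb R$ is monotone on each of the $J$ segments, so it is bounded and Borel. We write $\varphi_j(\mu)=\varphi(\mu f_j)$.

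\subsection{Equilibrium}

A strategy is a Markov kernel $\sigma(\cdot|t)$ on the messages feasible for $t$. A belief system $\beta(\cdot|m)$ is a version of the conditional distribution of the state given $m$ that, for every $m$, charges only states $j$ with $m\le f_j$. Its mean $a(m)$ is the receiver's action. When $(t,m)$ is drawn from $q$ and $\sigma$, Bayes' rule therefore gives
\begin{equation}\label{eq:bayes}
\E\big[(a(m)-\theta(t))\,\varphi(m)\big]=0\qquad\text{for every bounded Borel }\varphi .
\end{equation}
The pair $(\sigma,\beta)$ is an \emph{equilibrium} if every type sends only messages that maximize $a$ among those feasible for it. Its \emph{outcome} is the increasing function $u(t)=\max_{m\le t}a(m)$.

\begin{definition}\label{def:im}
An equilibrium is an \emph{imitation equilibrium} if, for every type $t$:
\begin{enumerate}
\item[a.] $t$ sends only messages in $\T$;
\item[b.] $\sigma(\{t\}|t)=0$ if $u(t)>\theta(t)$, and $\sigma(\{t\}|t)=1$ otherwise.
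\end{enumerate}
Types with $u(t)>\theta(t)$ are \emph{imitators}, and the others are \emph{truthful}.
\end{definition}

For an outcome $\hat u$, the \emph{burden of proof} for payoff $v$ and the best \emph{targets} of type $\mu f_j$ are
\[
\hat\mu_k(v)=\inf\{\mu:\hat u_k(\mu)\ge v\},\qquad
A_j(\mu)=\operatorname*{arg\,max}_{k>j}\ \hat u_k\big(\mu/r_j(k)\big).
\]

\subsection{Examples}\label{sec:examples}

These examples explain the wording of Theorem \ref{thm:main} and play no part in its proof. In both, the states are equally likely and share one density $g$. The empty message receives the limit of the imitators' payoffs as their data vanish, and any other unspecified message $m$ receives $\ell(m)$.

\subsubsection{Two states}

Let the values be $0$ and $1$, with $f_1=(\frac14,\frac34)$ and $f_2=(\frac12,\frac12)$, so that $r_1(2)=2$. Suppose that high types are truthful and that each low type $2\nu f_1$ sends $\nu f_2$. The posterior mean after $\nu f_2$ is
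\[
\rho(\nu)=\frac{g(\nu)}{g(\nu)+2g(2\nu)} .
\]
If $\rho$ is positive and increasing, this is an imitation equilibrium. By Theorem \ref{thm:main}, its outcome is then the only one, up to a null set.

\textbf{Observation 1.} \emph{In an imitation equilibrium, imitators may have to exceed the burden of proof.}

For the triangular density $g(\mu)=2-4|\mu-\frac12|$, the function $\rho$ equals $\frac15$ up to $\nu=\frac14$, then $\nu/(2-3\nu)$ up to $\nu=\frac12$, and then $1$. The burden of proof for payoff $\frac15$ is zero. Since (b) requires high types to be truthful, the empty message would reveal the low state if the imitators who earn $\frac15$ all sent it.

\textbf{Observation 2.} \emph{Payoffs can jump, even when $g$ is continuous with support $[0,1]$.}

Let $g(\mu)$ be proportional to $\mu\sin^2(\pi\log_2\mu)$ on $(0,1]$. Then $g(2\nu)=2g(\nu)$ for $\nu\le\frac12$, so we may take $\rho=\frac15$ on $(0,\frac12]$ and $\rho=1$ above $\frac12$. Separately, if $f_1$ and $f_2$ had disjoint supports, the two states would earn $0$ and $1$ at all positive masses. Their payoffs could not both be continuous at the empty dataset.

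\subsubsection{A 4-state extension}

Let the values be $0,1,7,9$. There are four outcomes, with $f_j(j)=\frac25$ and $f_j(d)=\frac15$ for $d\ne j$, so $r_j(k)=2$ for $j\neq k$. Take the triangular density. The ratio $L(\nu)=2g(2\nu)/g(\nu)$ equals $4$ up to $\nu=\frac14$, decreases to $0$ at $\nu=\frac12$, and stays there. Define the increasing function $v(\nu)\in[2,9]$ by
\begin{equation}\label{eq:ex}
\sum_k(\theta_k-v)^+=L(\nu)\sum_j(v-\theta_j)^+ .
\end{equation}
The receiver answers $\nu f_k$ with $\min\{\theta_k,v(\nu)\}$. A type $2\nu f_j$ with $\theta_j<v(\nu)$ sends $\nu f_k$ with probability proportional to $(\theta_k-v(\nu))^+$, or sends $\nu f_4$ if all these weights vanish. Other types are truthful. These are best replies, and \eqref{eq:ex} is Bayes' rule, so we have an imitation equilibrium.

\textbf{Observation 3.} \emph{On-path posteriors need not be unique, even though their means are.}

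For $\nu\le\frac14$ we have $v=2$. There, let states $1$ and $2$ target state $3$ with probabilities $s_1$ and $s_2$, and state $4$ otherwise. Both messages have mean $2$ whenever $8s_1+4s_2=5$. All such pairs give imitation equilibria, and their posteriors differ.

\section{Construction and characterization}

The outcome will solve the least-squares problem
\begin{equation}\label{eq:ls}
\min\big\{\E[(u-\theta)^2]\ :\ u:\T\to\mathbb R\text{ increasing}\big\}.
\end{equation}

\begin{theorem}[Existence and uniqueness]\label{thm:main}
There is an imitation equilibrium $(\sigma^*,\beta^*)$, with action rule $a^*$, whose outcome $\hat u$ solves \eqref{eq:ls} and has the following properties.
\begin{enumerate}
\item Each $\hat u_j$ is weakly increasing, and is continuous at every $\mu\in(0,1)$ with $g^j(\mu)>0$. It is continuous at $1$ if all densities are positive on $(0,1)$, and at $0$ if all the $r_j(k)$ are finite.
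\item The strategy of an imitator $\mu f_j$ is supported on
\[
\Big\{\nu f_k\ :\ k\in A_j(\mu),\quad \hat\mu_k\big(\hat u_k(\mu/r_j(k))\big)\le\nu\le\mu/r_j(k)\Big\}.
\]
If the $\hat u_k$ are continuous, replacing every sent message $\nu f_k$ by $\hat\mu_k(\hat u_k(\nu))f_k$ gives an equilibrium with the same action rule and outcome. In it, each imitator sends exactly the burden of proof $\hat\mu_k(\hat u_k(\mu/r_j(k)))f_k$ for some $k\in A_j(\mu)$.
\item Every imitation equilibrium has outcome $\hat u$ almost everywhere, and at every nonempty dataset if all densities are positive on $(0,1)$. Almost surely, its message $m$ is a best reply to $a^*$ and its receiver takes the action $a^*(m)$.
\end{enumerate}
\end{theorem}

With positive densities and a common support for the $f_j$, part 1 gives continuity on all of $[0,1]$. Part 3 says that, apart from null events, imitation equilibria differ only in how imitators mix among equally good messages. The factors $r_j(k)$ determine the order on $\T$, so \eqref{eq:ls} also shows why the outcome depends on the $f_j$ only through them.

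\subsection{Construction of the equilibrium}

The proof is in Appendix \ref{app:proof}. It turns on the first-order conditions for \eqref{eq:ls}:
\begin{equation}\label{eq:foc}
\E[(u-\theta)\varphi]\ge0\ \text{ for every increasing }\varphi,\qquad \E[(u-\theta)u]=0 .
\end{equation}
The inequality says that the overpayments $(u-\theta)^+q$ stochastically dominate the underpayments $(\theta-u)^+q$. We can therefore move the former onto the latter using only moves from a dataset to a subset of it. The equality says that these moves never change $u$, so they are best replies. At each message, the overpayment that arrives with imitators cancels the underpayment of the truthful sender. Hence the receiver's posterior mean is $u$.

For continuity, note that the net overpayment on an upper set is nonnegative, and that it is zero on $\{u>v\}$. Rescaling all datasets by a common factor preserves their order. So among the rescalings of $\{u>v\}$, the set itself minimizes the net overpayment. A jump of $u$ at its boundary would make either a small expansion or a small contraction lower that minimum.

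\subsection{A separation theorem}

Gao's separation theorem is an input to the original proof. Here it is a consequence of \eqref{eq:foc}. In the statement, $U$ can be the set of types able to send some message from a given collection.

\begin{corollary}[Separation]\label{cor:sep}
Let $V=\{\hat u\ge v\}$, and let $U$ be an upper set. Then $\E[\theta\mid V\setminus U]\ge v$ and $\E[\theta\mid U\setminus V]<v$, each whenever the conditioning set has positive probability.
\end{corollary}

\section{Conclusion}

Pooling intervals, the choice of target and mixing across targets need not be constructed separately. One projection determines the payoffs, and one coupling implements them. The geometry of datasets matters mainly for continuity, where we use the invariance of their order under rescaling.

\appendix

\section{Construction and uniqueness of the imitation equilibrium}\label{app:proof}

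We use four textbook facts: Helly's selection theorem for bounded monotone functions, weak$^*$ compactness of the measures of a given mass on a compact metric space, Hahn--Banach separation, and the existence of conditional distributions.

\begin{lemma}\label{lem:fit}
Problem \eqref{eq:ls} has a solution $y$ with $\ell\le y\le\theta_J$ and $y(0)=\inf_{t\ne0}y(t)$. It satisfies \eqref{eq:foc}, and any increasing function $w$ that satisfies \eqref{eq:foc} equals $y$ almost everywhere.
\end{lemma}

\begin{proof}
Replacing an increasing $u$ by $\min\{\theta_J,\max\{\ell,u\}\}$ keeps it increasing and moves it pointwise toward $\theta$. So there is a minimizing sequence between $\ell$ and $\theta_J$. By Helly's theorem on each segment, a subsequence converges pointwise, and by bounded convergence its limit $y$ is a minimizer. Raising $y(0)$ to $\inf_{t\neq0}y(t)$ affects none of these properties.

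The functions $y+\epsilon\varphi$ and $(1\pm\epsilon)y$ are increasing for small $\epsilon>0$. Differentiating the objective at $\epsilon=0$ gives \eqref{eq:foc}. If $w$ also satisfies \eqref{eq:foc}, then
\[
\E[(y-w)^2]=-\E[(y-\theta)w]-\E[(w-\theta)y]\le0.\qedhere
\]
\end{proof}

\begin{lemma}[Strassen]\label{lem:match}
Let $\alpha,\gamma$ be finite measures on $\T$ with $\int\varphi\,d\alpha\ge\int\varphi\,d\gamma$ for every increasing $\varphi$. Then some measure $\pi$ on $R=\{(t,m)\in\T^2:m\le t\}$ has marginals $\alpha$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $K$ be the set of second marginals of measures on $R$ with first marginal $\alpha$. It contains $\alpha$, is convex, and is weak$^*$ compact because $R$ is compact. If $\gamma\notin K$, separation gives a continuous $h$ and an $\epsilon>0$ such that $\int h\,d\gamma>\int h\,d\kappa+\epsilon\alpha(\T)$ for all $\kappa\in K$.

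The function $\varphi(t)=\max\{h(m):m\in\T,\ m\le t\}$ is increasing, and $\varphi\ge h$. List the datasets in $\T$ of rational mass. They are dense in each set $\{m\in\T:m\le t\}$, which is a union of segments starting at $0$. Map each $t$ to the first listed $m\le t$ with $h(m)>\varphi(t)-\epsilon$. This map is Borel, and the image $\kappa$ of $\alpha$ lies in $K$. But
\[
\int h\,d\kappa+\epsilon\alpha(\T)\ge\int\varphi\,d\alpha\ge\int\varphi\,d\gamma\ge\int h\,d\gamma,
\]
a contradiction.
\end{proof}

\subsection{Existence}

\textbf{Actions.} Take $y$ from Lemma \ref{lem:fit}, and set
\[
a^*=\min\{y,\theta\}\ \text{ on }\T,\qquad a^*=\ell\ \text{ on }\M\setminus\T .
\]
A message $m\le t$ outside $\T$ is no better than the truth, since $\ell(m)\le\ell(t)\le a^*(t)$. Also, $a^*(\nu f_k)$ is increasing in $\nu>0$, and in $\nu\ge0$ when $k=J$. Hence every type has a best message, and its payoff is
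\begin{equation}\label{eq:best}
\hat u_j(\mu)=\max_{1\le k\le J}\ a^*\Big(\frac{\mu}{r_j(k)}f_k\Big).
\end{equation}
Since $y$ is increasing, $a^*\le\hat u\le y$ on $\T$. It follows that $a^*=\min\{\hat u,\theta\}$ on $\T$, so the truth is a best message exactly when $\hat u(t)\le\theta(t)$.

\textbf{Strategies.} Let $\alpha=(y-\theta)^+q$ and $\gamma=(\theta-y)^+q$. By \eqref{eq:foc}, Lemma \ref{lem:match} applies. The resulting $\pi$ satisfies
\[
\int\big(y(t)-y(m)\big)\,d\pi=\E[(y-\theta)y]=0,
\]
and the integrand is nonnegative. Moreover $y<\theta$ holds $\gamma$-almost everywhere. Thus $a^*(m)=y(m)=y(t)$ for $\pi$-almost every $(t,m)$.

Write $\pi=\alpha(dt)\,\pi(dm|t)$. Let $I$ be the Borel set of types with $y(t)>\theta(t)$ for which $\pi(\cdot|t)$ is concentrated on $\{m\le t:a^*(m)=y(t)\}$. It contains almost every type with $y>\theta$. We have $\hat u=y$ on $I$, and also wherever $y\le\theta$, because there $a^*=y$. So $\hat u=y$ almost everywhere, and $\hat u$ solves \eqref{eq:ls} and satisfies \eqref{eq:foc}.

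Define $\sigma^*$ as follows. Types with $\hat u\le\theta$ are truthful, and types in $I$ play $\pi(\cdot|t)$. The remaining types, a null set, send the first maximizer in \eqref{eq:best}. Every type sends only best messages, and (a) and (b) hold.

\textbf{Beliefs.} Almost surely $a^*(m)=y(t)$. Splitting the expectation between imitators and truthful types gives, for bounded Borel $\varphi$,
\[
\E\big[(a^*(m)-\theta(t))\varphi(m)\big]=\int\varphi(m)\,d\pi-\int\varphi\,d\gamma=0 .
\]
So for almost every message, the conditional distribution of the state has mean $a^*(m)$ and charges only compatible states. Let $\beta^*$ be that distribution at those messages. At the other messages use the lowest compatible state, mixed for $m\in\T$ with the state of $m$ so that the mean is $a^*(m)$. This is possible because $\ell\le a^*\le\theta$ on $\T$. Then $(\sigma^*,\beta^*)$ is an imitation equilibrium. \qed

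\subsection{Continuity (part 1)}

Every outcome is increasing. Suppose that $\hat u_j$ jumps at $\mu_0\in(0,1)$, and choose $v$ strictly between its one-sided limits. Let $x_k=\inf\{\mu:\hat u_k(\mu)>v\}$, with $x_k=1$ if the set is empty. Then $x_j=\mu_0$.

If $r_i(k)$ is finite and $r_i(k)x_k<\mu\le1$, then $\hat u_i(\mu)\ge\hat u_k(\mu/r_i(k))>v$. Hence $x_i\le r_i(k)x_k$ whenever $r_i(k)$ is finite. It follows that
\[
U_\lambda=\{\mu f_k\in\T:\mu>\lambda x_k\}
\]
is an upper set for every $\lambda>0$: if $\mu f_i\ge\nu f_k$ and $\nu>\lambda x_k$, then $r_i(k)$ is finite and $\mu\ge r_i(k)\nu>\lambda x_i$. Extend each $\hat u_k$ as a constant beyond $1$. By \eqref{eq:foc},
\[
H(\lambda):=\E[(\hat u-\theta)\one_{U_\lambda}]=\sum_k\beta_0(k)\int_{\lambda x_k}^\infty\big(\hat u_k(\mu)-\theta_k\big)g^k(\mu)\,d\mu\ \ge\ 0 .
\]
Up to a null event, $t\in U_1$ means $a^*(m)=\hat u(t)>v$. So \eqref{eq:bayes} gives $H(1)=0$, and $H$ has a minimum at $1$. The densities are continuous and the $\hat u_k$ have one-sided limits, so $H$ has one-sided derivatives there, and
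\[
0\le H'(1+)-H'(1-)=-\sum_{k:\,x_k>0}\beta_0(k)\,x_k\,g^k(x_k)\,\big[\hat u_k(x_k+)-\hat u_k(x_k-)\big].
\]
Every summand is nonnegative, so every summand vanishes. In particular $g^j(\mu_0)=0$.

Now consider $\mu=1$, with positive densities. For $\mu$ near $1$, only state $j$ is compatible with $\mu f_j$, so the term $k=j$ in \eqref{eq:best} equals $\theta_j$. Each other term is constant if $r_j(k)=\infty$. Otherwise it equals $\min\{\theta_k,\hat u_k(\mu/r_j(k))\}$, which is continuous at $\mu=1$ because $1/r_j(k)\in(0,1)$. Thus $\hat u_j$ is continuous at $1$.

Finally, $\hat u\le y$ and $\hat u(0)=y(0)=\inf_{t\ne0}y(t)$ imply that $\hat u(0)=\min_k\hat u_k(0+)$. If all the factors are finite, letting $\mu\downarrow0$ in $\hat u_j(\mu)\ge\hat u_k(\mu/r_j(k))$ shows that the limits $\hat u_k(0+)$ are all equal. This gives continuity at $0$. \qed

\subsection{The burden of proof (part 2)}

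Let $m=\nu f_k$ be a best message for an imitator $\mu f_j$, writing the empty message as $0f_J$. Then $\theta_k\ge a^*(m)>\theta_j$, so $k>j$. Also
\[
\hat u_j(\mu)=a^*(m)\le\hat u_k(\nu)\le\hat u_k(\mu/r_j(k))\le\hat u_j(\mu),
\]
so equality holds throughout. The last inequality is valid for every target, so $k\in A_j(\mu)$. The middle equality gives $\nu\ge\hat\mu_k(\hat u_k(\mu/r_j(k)))$.

Suppose the $\hat u_k$ are continuous, and let $\psi(\nu f_k)=\hat\mu_k(\hat u_k(\nu))f_k$. For $m\in\T$ we then have $\psi(m)\le m$, $\hat u(\psi(m))=\hat u(m)$ and $\theta(\psi(m))\ge\theta(m)$. A best message $m$ of any type satisfies $a^*(m)=\hat u(m)\le\theta(m)$, and therefore $a^*(\psi(m))=a^*(m)$. So $\psi(m)$ is also a best message. Applying \eqref{eq:bayes} to $\varphi\circ\psi$ shows that \eqref{eq:bayes} holds for the new strategy with the same $a^*$. Beliefs are completed as before. \qed

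\subsection{Uniqueness (part 3)}

Take any imitation equilibrium, with action rule $a$ and outcome $w$. A message $m\in\T$ sent by $t$ satisfies $a(m)=w(t)\ge w(m)\ge a(m)$, so these three numbers are equal. By (b), $m=t$ unless $w(t)>\theta(t)$. For increasing $\varphi$, \eqref{eq:bayes} therefore gives
\[
\E[(w-\theta)\varphi]=\E\big[(w(t)-\theta(t))(\varphi(t)-\varphi(m))\big]\ge0,
\]
with equality when $\varphi=w$. This is \eqref{eq:foc}, so $w=\hat u$ almost everywhere by Lemma \ref{lem:fit}.

Let $N$ be the set of datasets in $\T$ at which $w=\hat u\le\theta$ fails. Almost no truthful type lies in $N$. So on the event $m\in N$ the sender is almost surely an imitator, and $a(m)>\theta(t)$. By \eqref{eq:bayes} with $\varphi=\one_N$, this event is null. Hence, almost surely,
\[
a^*(m)=\hat u(m)=w(m)=a(m)=w(t)=\hat u(t),
\]
which proves the claims about actions and best replies.

Suppose all densities are positive on $(0,1)$. There $w_j$ is monotone and agrees almost everywhere with the continuous function $\hat u_j$, so the two coincide. It follows that $w(0)\le\min_k\hat u_k(0+)=\hat u(0)$ and that $w_j(1)\ge\hat u_j(1)\ge\theta_j$. If $w_j(1)>\hat u_j(1)$, then $f_j$ is an imitator and sends some $m\in\T$ of mass below $1$. But then $w_j(1)=w(m)\le\hat u(m)\le\hat u_j(1)$, a contradiction. This completes the proof of Theorem \ref{thm:main}. \qed

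\section{Proof of the separation theorem}

By \eqref{eq:bayes}, $\E[(\hat u-\theta)\one_V]=0$. The sets $V\cap U$ and $V\cup U$ are upper sets, so \eqref{eq:foc} gives
\[
\E[(\hat u-\theta)\one_{V\setminus U}]\le0\le\E[(\hat u-\theta)\one_{U\setminus V}].
\]
Corollary \ref{cor:sep} follows, since $\hat u\ge v$ on $V\setminus U$ and $\hat u<v$ on $U\setminus V$. \qed

\end{document}
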